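\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\CFL{\mathcal{CFL}}
\def\gr{\mathrm{gr}}
\def\lk{\mathrm{lk}}

\title{Splitting of $L$-space links and twisted link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Alexander polynomials of the sublinks of an $L$-space link determine exactly how the link splits. There is no restriction on the number of components or on the linking numbers. More precisely, any two or three components of a non-split $L$-space link lie in a sublink with nonzero multivariable Alexander polynomial. It follows that an $L$-space link which is topologically concordant to a split link is split, and that an $L$-space link which is concordant to a boundary link is a split union of knots. We also show that Y.~Liu's bound on the Alexander coefficients of $L$-space links is sharp for every number of components.
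\end{abstract}

\maketitle

\section{Introduction}

Let $\L=L_{1}\cup\cdots\cup L_{n}$ be an oriented link in $S^{3}$. It is an \emph{$L$-space link} if all sufficiently large surgeries on it are $L$-spaces \cite{GN,YL}. Algebraic links, the Whitehead link and the Borromean rings are examples. If a sphere in the complement of $\L$ separates $\L$ into two parts, then every sublink meeting both parts has vanishing multivariable Alexander polynomial. For general links the converse is false, as any non-split boundary link shows. For an $L$-space link, Gorsky and N\'emethi showed that these polynomials determine the $H$-function, an invariant from Heegaard Floer homology \cite{GN}. This raises the problem of whether they also detect splitting.

B.~Liu proved that a 2-component $L$-space link with vanishing Alexander polynomial has the same graded vector space $\widehat{HFL}$ as the split union of its components \cite[Theorem 1.8]{BL1}. Whether such a link is split is part of \cite[Question 1.6]{BL1}. She also proved that a smoothly slice $L$-space link is an unlink, by showing that the $H$-function recognizes the unlink among $L$-space links \cite[Theorem 1.3]{BL2}. Further detection results for $L$-space links with vanishing linking numbers appear in \cite{GLM,GLLM}. For arbitrary links, Wang showed that splitting is detected by a module structure on $\widehat{HFL}$ \cite{Wang}. However, the link Floer complex of an $L$-space link with three or more components need not be a free resolution of its homology \cite{HSZ}, so one cannot simply read this structure off the $H$-function.

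We solve the splitting problem for all $L$-space links. The solution rests on the following theorem.

\begin{theorem}
\label{main}
Let $\L\subset S^{3}$ be a non-split $L$-space link. Then any two or three components of $\L$ are contained in a sublink whose multivariable Alexander polynomial is nonzero.
\end{theorem}

\begin{theorem}
\label{splitting}
Let $\L=\L'\cup\L''$ be an $L$-space link, partitioned into two nonempty sublinks. The following are equivalent.
\begin{enumerate}
\item A sphere in $S^{3}\setminus\L$ separates $\L'$ from $\L''$.
\item $\L$ is topologically concordant to a link in which the two corresponding sublinks are separated by a sphere.
\item Every sublink meeting both $\L'$ and $\L''$ has vanishing multivariable Alexander polynomial.
\item The $H$-function of $\L$ is the sum of a function of the variables of $\L'$ and a function of the variables of $\L''$.
\end{enumerate}
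\end{theorem}

\begin{corollary}
\label{boundary}
An $L$-space link which is topologically concordant to a boundary link is a split union of $L$-space knots. A topologically slice $L$-space link is an unlink.
\end{corollary}

Twisted coefficients and homological actions have been used to find spheres in \cite{Ni,LS,Wang,Kim}, and our proof belongs to this circle of ideas. The link Floer homology of a non-split link is nonzero for every twisting \cite{Ju,AL}. We choose a twisting which is nontrivial only at the chosen components. It turns the full link Floer complex into a curved complex, and we cancel the curvature by tensoring with a Koszul matrix factorization. To first order, the result is a deformation of the cube complex of Gorsky and N\'emethi \cite{GN} in the chosen directions, and it depends only on the $H$-function. For cubes of dimension two or three, the deformed complex is acyclic as soon as a single integer vanishes. The Alexander polynomials of sublinks control this integer. The higher differentials are never computed.

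The \emph{linking graph} of $\L$ has a vertex for each component, and an edge for each pair of components with nonzero linking number.

\begin{corollary}
\label{graph}
Let $\L$ be an $L$-space link with $n\geq 2$ components, whose linking graph has at most three connected components. Then $\L$ is split if and only if $\Delta_{\L}=0$.
\end{corollary}

We do not know whether the hypothesis on the linking graph can be dropped from Corollary \ref{graph}. Remark \ref{four} shows where our argument stops. Theorems \ref{main} and \ref{splitting} need no such hypothesis, and there are non-split $L$-space links whose linking graphs have arbitrarily many connected components.

\begin{proposition}
\label{sharp}
For every $n\geq 2$ there is a non-split $n$-component $L$-space link with unknotted components and vanishing linking numbers, whose Alexander polynomial has a coefficient of absolute value $2^{n-2}$.
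\end{proposition}

Y.~Liu proved that $2^{n-2}$ is an upper bound for these coefficients, and observed that it is attained for $n=3$ \cite[Theorem 1.15, Remark 1.16]{YL}. So his bound is sharp for all $n$.

\medskip
{\bf Organization of the paper.} Section \ref{background} collects the facts we need about the link Floer complex, the $H$-function and twisted coefficients. In Subsection \ref{curved} we construct the curved complex and its Koszul correction, and in Subsection \ref{cubes} we study the cube complexes. Theorems \ref{main} and \ref{splitting} and their corollaries are proved in Subsection \ref{proofs}. Section \ref{examples} contains the links of Proposition \ref{sharp}.

\medskip
{\bf Notations and Conventions.} Links are oriented, and topological concordances are locally flat. We assume $n\geq 2$ unless we speak of a knot. For $J\subset\{1,\dots,n\}$ we put $\L_{J}=\bigcup_{j\in J}L_{j}$ and $\bm{e}_{J}=\sum_{j\in J}\bm{e}_{j}$, where $\bm{e}_{1},\dots,\bm{e}_{n}$ is the standard basis of $\Z^{n}$. We write $\bm{u}\succeq\bm{v}$ if $u_{i}\geq v_{i}$ for all $i$. The symbol $\doteq$ means equality up to a sign and a monomial. Floer homology is taken over $\F=\Z/2\Z$ unless other coefficients are indicated, and $\F_{4}$ is the field with four elements.

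\section{Background}
\label{background}

\subsection{The link Floer complex}
Fix a weakly admissible Heegaard diagram $(\Sigma,\bm{\alpha},\bm{\beta},\bm{w},\bm{z})$ for $\L$, with two basepoints $w_{i},z_{i}$ on each $L_{i}$ \cite{OS2}. Each of $\Sigma\setminus\bm{\alpha}$ and $\Sigma\setminus\bm{\beta}$ has $n$ components. We call them $\A_{i}$ and $\B_{i}$, where $w_{i},z_{i}\in\A_{i}\cap\B_{i}$. The complex $\CFL(\L)$ is the free module over $\F[U_{1},\dots,U_{n},V_{1},\dots,V_{n}]$ generated by $\mathbb{T}_{\alpha}\cap\mathbb{T}_{\beta}$, with
\begin{equation}
\label{differential}
\partial\bm{x}=\sum_{\bm{y}}\ \sum_{\phi\in\pi_{2}(\bm{x},\bm{y}),\ \mu(\phi)=1}\#\widehat{\mathcal{M}}(\phi)\prod_{i=1}^{n}U_{i}^{n_{w_{i}}(\phi)}V_{i}^{n_{z_{i}}(\phi)}\,\bm{y};
\end{equation}
see \cite{OS2,Zem}. It has a Maslov grading $\gr$ with $\gr(U_{i})=-2$ and $\gr(V_{i})=0$. It also has an Alexander grading $A$, with $A(V_{i})=\bm{e}_{i}=-A(U_{i})$, which takes values in
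$$\H(\L)=\bigoplus_{i=1}^{n}\left(\Z+\tfrac{1}{2}\lk(L_{i},\L\setminus L_{i})\right).$$
The differential lowers $\gr$ by one and preserves $A$.

The summand $\CFL(\L,\bm{s})$ in Alexander grading $\bm{s}$ is the generalized Floer complex $A^{-}(\L,\bm{s})$ of \cite{MO}. It is finitely generated over $\F[U_{1}V_{1},\dots,U_{n}V_{n}]$, and hence finite dimensional in each Maslov grading. All the products $U_{i}V_{i}$ induce the same map on homology, which we call $U$.

\subsection{The $H$-function of an $L$-space link}

\begin{proposition}\cite[Lemma 1.10, Proposition 1.11]{YL}
\label{criterion}
Sublinks of $L$-space links are $L$-space links. Moreover, the following are equivalent.
\begin{enumerate}
\item $\L$ is an $L$-space link.
\item $H_{*}(\CFL(\L,\bm{s}))\cong\F[U]$ for all $\bm{s}\in\H(\L)$.
\item There is an integral framing of $\L$ such that, for every sublink, the framing matrix has positive determinant and the surgery is an $L$-space.
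\end{enumerate}
\end{proposition}

In the rest of this subsection $\L$ is an $L$-space link. Let $x_{\bm{s}}$ be the homogeneous generator of $H_{*}(\CFL(\L,\bm{s}))$. The \emph{$H$-function} $H=H_{\L}$ is defined by $\gr(x_{\bm{s}})=-2H(\bm{s})$.

\begin{lemma}
\label{action}
Let $j=H(\bm{s}-\bm{e}_{i})-H(\bm{s})$. Then $j\in\{0,1\}$, and
$$V_{i}\,x_{\bm{s}-\bm{e}_{i}}=U^{j}x_{\bm{s}},\qquad U_{i}\,x_{\bm{s}}=U^{1-j}x_{\bm{s}-\bm{e}_{i}}.$$
\end{lemma}

\begin{proof}
Since $U_{i}V_{i}=U$ is injective on homology, both left hand sides are nonzero. The Maslov grading determines the exponents, and both exponents are nonnegative.
\end{proof}

For $I\subset\{1,\dots,n\}$, define the mixed difference
$$D_{I}H(\bm{s})=\sum_{B\subset I}(-1)^{|B|}H(\bm{s}-\bm{e}_{B}).$$
Let $\pi_{J}:\H(\L)\to\H(\L_{J})$ be given by $\pi_{J}(\bm{s})_{j}=s_{j}-\frac{1}{2}\lk(L_{j},\L\setminus\L_{J})$ for $j\in J$. Write $\chi_{J}(\bm{u})$ for the Euler characteristic of $HFL^{-}(\L_{J},\bm{u})$. If $|J|\geq 2$, then $\sum_{\bm{u}}\chi_{J}(\bm{u})\,t^{\bm{u}}\doteq\Delta_{\L_{J}}$ by \cite{OS2}.

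\begin{theorem}\cite{GN,BG}
\label{formula}
We have $D_{J}H_{\L_{J}}=-\chi_{J}$. If $s_{k}$ is sufficiently large for all $k\notin J$, then $H_{\L}(\bm{s})=H_{\L_{J}}(\pi_{J}(\bm{s}))$. For all $\bm{s}$,
\begin{equation}
\label{GNformula}
H_{\L}(\bm{s})=\sum_{J\neq\emptyset}(-1)^{|J|-1}\sum_{\bm{u}\succeq\pi_{J}(\bm{s}+\bm{e}_{J})}\chi_{J}(\bm{u}).
\end{equation}
\end{theorem}

\begin{lemma}
\label{difference}
Let $|I|\geq 2$. Then $D_{I}H_{\L}$ is identically zero if and only if $\Delta_{\L_{J}}=0$ for all $J\supset I$.
\end{lemma}

\begin{proof}
The term indexed by $J$ in \eqref{GNformula} depends only on the $s_{j}$ with $j\in J$. So $D_{I}$ kills it unless $J\supset I$. This gives the ``if'' part. Conversely, suppose that $D_{I}H_{\L}=0$ and $J\supset I$. Then $D_{J}H_{\L}=0$. Taking $s_{k}$ large for $k\notin J$, we get $D_{J}H_{\L_{J}}=0$, and so $\Delta_{\L_{J}}=0$.
\end{proof}

\subsection{Twisted coefficients}
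The sutured Floer complex of a balanced sutured manifold $(M,\gamma)$ has a twisted version over $\F[H_{2}(M)]$. We use the twisted form of Juh\'asz's nonvanishing theorem \cite[Theorem 1.4]{Ju}.

\begin{theorem}\cite[Section 4]{AL}
\label{taut}
If $(M,\gamma)$ is a taut balanced sutured manifold and $N$ is a nonzero $\F[H_{2}(M)]$-module, then $\underline{SFH}(M,\gamma;N)\neq 0$.
\end{theorem}

Let $\mathcal{C}$ be the free abelian group on the regions of $\Sigma\setminus(\bm{\alpha}\cup\bm{\beta})$. Let $k$ be a field of characteristic $2$, and let $\omega:\mathcal{C}\to k^{\times}$ be a homomorphism. Define $\partial_{\omega}$ on $\CFL(\L)\otimes k$ by multiplying the term of $\phi$ in \eqref{differential} by the value of $\omega$ on the domain of $\phi$. Setting all $U_{i}$ and $V_{i}$ equal to zero gives a chain complex, whose homology we denote by $\widehat{HFL}(\L;\omega)$.

\begin{corollary}
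\label{nonzero}
If $\L$ is non-split, then $\widehat{HFL}(\L;\omega)\neq 0$ for every $\omega$.
\end{corollary}

\begin{proof}
Let $M$ be the exterior of $\L$, with two meridional sutures on each boundary torus. It is irreducible, and $R_{\pm}$ consist of incompressible annuli, so it is taut. Removing the basepoints from $\Sigma$ gives a sutured diagram for $M$, whose group of periodic domains is $H_{2}(M)$. Thus $\omega$ makes $k$ into an $\F[H_{2}(M)]$-module. After rescaling the generators, the complex defining $\widehat{HFL}(\L;\omega)$ is the sutured complex with coefficients in this module. Now apply Theorem \ref{taut}.
\end{proof}

\section{The proof of the main theorem}
\label{main proof}

Throughout this section we fix $I\subset\{1,\dots,n\}$ with $|I|\geq 2$. We also fix nonzero elements $a_{i}\in\F_{4}$, for $i\in I$, such that
$$\sum_{i\in I}a_{i}=0.$$
For $|I|=2$ take $(1,1)$, and for $|I|=3$ take the three nonzero elements of $\F_{4}$. Let $\Lambda=\F_{4}[[\eta]]$, and let $k$ be its field of fractions.

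\subsection{The curved complex}
\label{curved}
Let $G$ be the multiplicative group $1+\eta^{2}\Lambda$. Put $\tau_{j}=1$ for $j\notin I$. Put $\tau_{i}=1+a_{i}\eta^{2}$ for all but one $i\in I$, and define the last one by $\tau_{1}\cdots\tau_{n}=1$. Since the $a_{i}$ sum to zero, we have
\begin{equation}
\label{tau}
\tau_{i}\equiv 1+a_{i}\eta^{2}\pmod{\eta^{4}}\quad\text{for all }i\in I.
\end{equation}

\begin{lemma}
\label{omega}
There is a homomorphism $\omega:\mathcal{C}\to G$ with $\omega(\A_{i})=\tau_{i}$ and $\omega(\B_{i})=1$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}\subset\mathcal{C}$ consist of the chains whose boundary is a linear combination of entire $\alpha$- and $\beta$-curves. The quotient $\mathcal{C}/\mathcal{P}$ is torsion free, so $\mathcal{P}$ is a direct summand. Since $H_{2}(S^{3})=0$, the spans of $\bm{\alpha}$ and $\bm{\beta}$ in $H_{1}(\Sigma)$ meet trivially. Hence $\mathcal{P}$ is generated by the $\A_{i}$ and the $\B_{i}$, subject only to $\sum\A_{i}=\sum\B_{i}$. The prescribed values respect this relation, and we extend them to $\mathcal{C}$.
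\end{proof}

Fix such an $\omega$. Then $\partial_{\omega}$ is defined on $\CFL(\L)\otimes\Lambda$, and $\partial_{\omega}\equiv\partial\pmod{\eta^{2}}$.

\begin{lemma}
\label{curvature}
$\partial_{\omega}^{2}=\sum_{i\in I}(1+\tau_{i})U_{i}V_{i}$.
\end{lemma}

\begin{proof}
This is the usual computation of $\partial^{2}$, carried out one homotopy class at a time. For $\phi\in\pi_{2}(\bm{x},\bm{y})$ with $\mu(\phi)=2$, consider the number of broken flow lines
$$\sum_{\phi=\phi_{1}*\phi_{2},\ \mu(\phi_{1})=\mu(\phi_{2})=1}\#\widehat{\mathcal{M}}(\phi_{1})\,\#\widehat{\mathcal{M}}(\phi_{2}).$$
It has the same parity as the number of boundary degenerations in the class $\phi$. As $n\geq 2$, this is odd if $\bm{x}=\bm{y}$ and the domain of $\phi$ is some $\A_{i}$ or $\B_{i}$, and it is even otherwise \cite[Theorem 5.5]{OS2}; see also \cite[Section 2]{Zem}. All the broken flow lines in the class $\phi$ carry the same weight. Therefore $\partial_{\omega}^{2}=\sum_{i=1}^{n}(\omega(\A_{i})+\omega(\B_{i}))U_{i}V_{i}$.
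\end{proof}

Let $E$ be the exterior algebra over $\F$ on generators $\theta_{i}$, $i\in I$, and let $\theta_{B}=\prod_{i\in B}\theta_{i}$. We write $\theta_{i}$ also for multiplication by $\theta_{i}$, and $\iota_{i}$ for contraction, so that $\iota_{i}\theta_{j}+\theta_{j}\iota_{i}=\delta_{ij}$. Put $b_{i}=(1+\tau_{i})/\eta\in\Lambda$, and define
$$K=\CFL(\L)\otimes\Lambda\otimes E,\qquad d=\partial_{\omega}+\sum_{i\in I}\left(\eta V_{i}\iota_{i}+b_{i}U_{i}\theta_{i}\right).$$
The second summand of $d$ commutes with $\partial_{\omega}$, and its square is $\sum_{i\in I}\eta b_{i}U_{i}V_{i}$. So $d^{2}=0$ by Lemma \ref{curvature}. We set $\gr(\theta_{i})=1$ and $A(\theta_{i})=\bm{e}_{i}$. Then $d$ lowers $\gr$ by one and preserves $A$, and $K$ is a free $\Lambda$-module of finite rank in each bigrading. By \eqref{tau},
\begin{equation}
\label{first order}
d\equiv\partial+\eta\,\delta\pmod{\eta^{2}},\qquad\text{where }\delta=\sum_{i\in I}\left(V_{i}\iota_{i}+a_{i}U_{i}\theta_{i}\right).
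\end{equation}

\begin{lemma}
\label{koszul}
If $K\otimes_{\Lambda}k$ is acyclic, then $\widehat{HFL}(\L;\omega)=0$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\CFL(\L)\otimes k$ by the variables $V_{i}$, $i\in I$. By Lemma \ref{curvature}, $(Q,\partial_{\omega})$ is a chain complex. Filter $K\otimes_{\Lambda}k$ by the total degree in the $V_{i}$ and $\theta_{i}$ with $i\in I$. The differential does not decrease this degree, and the filtration is finite in each bigrading. The quotient by the part of positive degree is $Q$.

The associated graded complex is the tensor product of $Q$ with the Koszul complex
$$\Big(k[V_{i}:i\in I]\otimes E,\ \eta\sum_{i\in I}V_{i}\iota_{i}\Big),$$
which is acyclic in every positive degree. Hence $K\otimes_{\Lambda}k\to Q$ is a quasi-isomorphism, and $Q$ is acyclic.

The complex $Q$ is free over the polynomial ring in the remaining variables. If $X$ is one of them, the exact sequence $0\to Q\xrightarrow{X}Q\to Q/XQ\to 0$ shows that $Q/XQ$ is acyclic. Removing the variables one at a time, we get $\widehat{HFL}(\L;\omega)=0$.
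\end{proof}

\subsection{The cube complexes}
\label{cubes}
From now on $\L$ is an $L$-space link. Regard the subsets $B\subset I$ as the vertices of a cube. Given $\bm{s}\in\H(\L)$, put
$$f(B)=|B|-2H(\bm{s}-\bm{e}_{B}).$$
By Lemma \ref{action}, $f$ changes by $\pm 1$ along every edge.

\begin{definition}
\label{cube complex}
The complex $W_{I}(\bm{s})$ is the $\F_{4}$-vector space with a basis element $y_{B}$ of degree $f(B)$ for each $B\subset I$. Its differential has one component for each edge, pointing toward the smaller value of $f$. The edge between $B$ and $B\cup\{i\}$, where $i\notin B$, contributes
$$\begin{cases}
y_{B\cup\{i\}}\mapsto y_{B}&\text{if }f(B\cup\{i\})=f(B)+1,\\
y_{B}\mapsto a_{i}\,y_{B\cup\{i\}}&\text{if }f(B\cup\{i\})=f(B)-1.
\end{cases}$$
\end{definition}

The next proof shows in particular that this is a differential.

\begin{proposition}
\label{obstruction}
If $\L$ is a non-split $L$-space link, then $W_{I}(\bm{s})$ has nonzero homology for some $\bm{s}\in\H(\L)$.
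\end{proposition}

\begin{proof}
Let $K(\bm{s})$ be the summand of $K$ in Alexander grading $\bm{s}$. By \eqref{first order} and Proposition \ref{criterion}, the homology of $K(\bm{s})/\eta K(\bm{s})$ is
$$P=\bigoplus_{B\subset I}\F_{4}[U]\,y_{B},\qquad y_{B}=x_{\bm{s}-\bm{e}_{B}}\,\theta_{B}.$$
Note that $\gr(y_{B})=f(B)$. The Bockstein differential on $P$, associated with reduction modulo $\eta^{2}$, is the $U$-linear map $\delta_{*}$ induced by $\delta$. Let $i\notin B$ and $j=H(\bm{s}-\bm{e}_{B}-\bm{e}_{i})-H(\bm{s}-\bm{e}_{B})$. By Lemma \ref{action}, the corresponding edge contributes
$$y_{B\cup\{i\}}\mapsto U^{j}y_{B}\qquad\text{and}\qquad y_{B}\mapsto a_{i}U^{1-j}y_{B\cup\{i\}}$$
to $\delta_{*}$. Since $f(B\cup\{i\})-f(B)=1-2j$, we see that $P/UP=W_{I}(\bm{s})$.

Suppose that $W_{I}(\bm{s})$ is acyclic. Then $U$ is an isomorphism on $H_{*}(P,\delta_{*})$. It lowers the grading, and the grading is bounded above, so $H_{*}(P,\delta_{*})=0$.

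The ring $\Lambda$ is a discrete valuation ring, and $K(\bm{s})$ is free of finite rank in each degree. So $K(\bm{s})$ is a direct sum of complexes of the forms $\Lambda$ and $\Lambda\xrightarrow{\eta^{m}}\Lambda$ with $m\geq 0$. A summand of the first form would give a nonzero class in the homology of the Bockstein differential. Hence there is none, and $K(\bm{s})\otimes_{\Lambda}k$ is acyclic.

If this happens for every $\bm{s}$, then $\widehat{HFL}(\L;\omega)=0$ by Lemma \ref{koszul}. This contradicts Corollary \ref{nonzero}.
\end{proof}

\begin{lemma}
\label{small cubes}
If $|I|\in\{2,3\}$ and $D_{I}H(\bm{s})=0$, then $W_{I}(\bm{s})$ is acyclic.
\end{lemma}

\begin{proof}
Since $|I|\geq 2$, we have
\begin{equation}
\label{alternating}
\sum_{B\subset I}(-1)^{|B|}f(B)=-2D_{I}H(\bm{s})=0.
\end{equation}
The values of $f$ are consecutive integers, and there are at most $|I|+1$ of them.

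Suppose that there are $|I|+1$ values. Then the minimum and the maximum are attained at opposite vertices. Every vertex lies on a shortest path between these two, so up to a constant $f$ is the distance from the minimum. Parallel edges then point the same way and carry the same coefficient. Thus $W_{I}(\bm{s})$ is a tensor product of acyclic two-term complexes, and it is acyclic.

If $|I|=2$ and $f$ takes two values, the sum in \eqref{alternating} is $\pm 2$, which is excluded.

It remains to treat the case where $|I|=3$ and $f$ takes at most three values. Then $f$ equals a constant $c$ on the four vertices of one parity, and equals $c\pm 1$ on the other four. By \eqref{alternating}, each of $c+1$ and $c-1$ occurs twice. So $W_{I}(\bm{s})$ has the form
$$\F_{4}^{2}\longrightarrow\F_{4}^{4}\longrightarrow\F_{4}^{2}.$$
A vertex with $f=c\pm 1$ is adjacent to exactly three of the four middle vertices, and it misses the one opposite to it. Different vertices miss different middle vertices, and every edge has a nonzero coefficient. Hence the two columns of the first map are nonzero vectors with different supports, and the same holds for the two rows of the second map. Both maps have rank two, so the complex is exact.
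\end{proof}

\begin{remark}
\label{four}
Lemma \ref{small cubes} fails for $|I|=4$. Suppose that $H(\bm{s}-\bm{e}_{B})-H(\bm{s})$ equals $0,0,1,2,2$ for $|B|=0,1,2,3,4$ respectively. Then $D_{I}H(\bm{s})=0$, but $\sum_{i\in I}a_{i}y_{\{i\}}$ is a nonzero cycle in the top degree of $W_{I}(\bm{s})$. So this argument does not extend Theorem \ref{main} to four chosen components.
\end{remark}

\subsection{Proofs of the main theorems}
\label{proofs}
\mbox{}

\medskip
\noindent
{\bf Proof of Theorem \ref{main}:}
Let $I$ index the chosen components, and suppose that $\Delta_{\L_{J}}=0$ for all $J\supset I$. By Lemma \ref{difference}, $D_{I}H$ vanishes identically. By Lemma \ref{small cubes}, every $W_{I}(\bm{s})$ is acyclic. This contradicts Proposition \ref{obstruction}.
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{splitting}:}
Clearly (1) implies (2). A split link has vanishing Alexander polynomial, and a concordance restricts to sublinks. The rank of the Alexander module, and hence the vanishing of the Alexander polynomial, is a topological concordance invariant \cite{Kaw,Hil}. So (2) implies (3).

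Condition (4) holds if and only if $D_{\{i,j\}}H$ vanishes identically whenever $L_{i}\subset\L'$ and $L_{j}\subset\L''$. By Lemma \ref{difference}, this is equivalent to (3).

Finally, assume (3). Write $\L$ as a union of knots and non-split links lying in disjoint balls. Each of them is an $L$-space link by Proposition \ref{criterion}. Suppose that one of them contains a component of $\L'$ and a component of $\L''$. By Theorem \ref{main}, these two components lie in a sublink with nonzero Alexander polynomial, contrary to (3). So each ball meets only one of $\L'$ and $\L''$. Joining the balls which meet $\L'$ by tubes that avoid the other balls, we obtain a ball which contains $\L'$ and misses $\L''$. This proves (1).
\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{boundary}:}
Sublinks of boundary links are boundary links, and a boundary link with at least two components has vanishing Alexander polynomial \cite{Hil}. By concordance invariance, condition (3) of Theorem \ref{splitting} holds for every partition of every sublink of $\L$. By induction on $n$, the link $\L$ is a split union of knots, and they are $L$-space knots by Proposition \ref{criterion}.

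If $\L$ is topologically slice, then so is each component $L_{i}$. By the Fox--Milnor condition, its symmetrized Alexander polynomial is $p(t)p(t^{-1})$ for some $p\in\Z[t]$. The constant term is the sum of the squares of the coefficients of $p$. The Alexander polynomial of an $L$-space knot has coefficients $0$ and $\pm 1$, and it is trivial only for the unknot \cite{OS1}. Hence $p$ is a monomial and $L_{i}$ is unknotted.
\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{graph}:}
Split links have $\Delta_{\L}=0$, so assume that $\L$ is non-split. Choose two or three components which together meet every connected component of the linking graph. By Theorem \ref{main}, they lie in a sublink $\L_{J}$ with $\Delta_{\L_{J}}\neq 0$. If $\L_{J}\neq\L$, there is some $m\notin J$ such that $L_{m}$ has nonzero linking number with a component of $\L_{J}$. The Torres formula \cite{Tor} gives
$$\Delta_{\L_{J}\cup L_{m}}\big|_{t_{m}=1}\doteq\Big(\prod_{j\in J}t_{j}^{\lk(L_{j},L_{m})}-1\Big)\Delta_{\L_{J}}\neq 0.$$
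So we may add $m$ to $J$. Repeating this step, we obtain $\Delta_{\L}\neq 0$.
\qed

\section{Examples}
\label{examples}

\subsection{Links with vanishing linking numbers}
Recall that a crossing circle is a small unknot around a crossing, bounding a disk which meets the two strands in points of opposite sign. If the crossing is negative, then $+1$-surgery on the circle makes it positive.

\begin{example}
\label{family}
Let $m\geq 1$, and let $L_{0}$ be the closure of the 2-braid $\sigma(\sigma^{-1}\sigma)^{m}$, which is an unknot. Let $C_{1},\dots,C_{m}$ be crossing circles at its $m$ negative crossings, and put
$$\mathcal{S}_{m}=L_{0}\cup C_{1}\cup\cdots\cup C_{m}.$$
All linking numbers vanish, and the $C_{j}$ bound disjoint disks. The link $\mathcal{S}_{1}$ is the Whitehead link.

Give each $C_{j}$ the framing $1$, and give $L_{0}$ the framing $2m+1$. Surgery on $r$ of the circles returns $S^{3}$, and turns $L_{0}$ into the torus knot $T(2,2r+1)$ with the same framing. So surgery on any sublink is either $S^{3}$ or $S^{3}_{2m+1}(T(2,2r+1))$ with $0\leq r\leq m$. These are $L$-spaces. By Proposition \ref{criterion}, $\mathcal{S}_{m}$ is an $L$-space link.
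\end{example}

\subsection{The Alexander polynomials}
Let $\nabla(z)$ denote the Conway polynomial.

\begin{lemma}
\label{skein}
Suppose that a component $C$ of a link $\mathcal{J}$ bounds a disk which meets the rest of $\mathcal{J}$ in two points of opposite sign. Let $\mathcal{J}_{0}$ be obtained from $\mathcal{J}\setminus C$ by cutting the two strands at the disk and joining the two ends on each side. Then $\nabla_{\mathcal{J}}=\pm z^{2}\nabla_{\mathcal{J}_{0}}$ for a suitable orientation of $C$.
\end{lemma}

\begin{proof}
Draw $C$ around the two strands with four crossings. Orient $C$ so that its bigon with the first strand is cyclically oriented, and let $\epsilon$ be the sign of the two crossings of this bigon. Changing one of them makes $C$ a meridian of the second strand, with linking number $-\epsilon$. The resulting link has Conway polynomial $-\epsilon z\nabla_{\mathcal{J}\setminus C}$. Smoothing the same crossing and removing a kink gives a link $\mathcal{J}_{1}$, which is $\mathcal{J}\setminus C$ with a full twist in the two strands. The skein relation gives
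$$\nabla_{\mathcal{J}}=\epsilon z\left(\nabla_{\mathcal{J}_{1}}-\nabla_{\mathcal{J}\setminus C}\right).$$
The skein relation at a crossing of the full twist gives $\nabla_{\mathcal{J}_{1}}-\nabla_{\mathcal{J}\setminus C}=\pm z\nabla_{\mathcal{J}_{0}}$.
\end{proof}

\noindent
{\bf Proof of Proposition \ref{sharp}:}
Take $\mathcal{S}_{m}$ with $m=n-1$. Let $t$ be the variable of $L_{0}$, and $u_{j}$ that of $C_{j}$. Tubing the disk of $C_{j}$ along an arc of $L_{0}$ gives a once-punctured torus in the exterior of $\mathcal{S}_{m}$. By McMullen's inequality \cite{McM}, the span of $\Delta_{\mathcal{S}_{m}}$ in $u_{j}$ is at most one. By the Torres formula, $\Delta_{\mathcal{S}_{m}}$ vanishes at $u_{j}=1$. Therefore
$$\Delta_{\mathcal{S}_{m}}\doteq g(t)\prod_{j=1}^{m}(u_{j}-1)$$
for some polynomial $g$.

For a crossing circle, the operation in Lemma \ref{skein} is the oriented smoothing of the crossing. Applying the lemma $m$ times, we get $\nabla_{\mathcal{S}_{m}}=\pm z^{2m}\nabla_{T(2,m+1)}$. Now use
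$$(t-1)\,\Delta_{\mathcal{S}_{m}}(t,\dots,t)\doteq\nabla_{\mathcal{S}_{m}}(t^{1/2}-t^{-1/2}),\qquad\nabla_{T(2,m+1)}(t^{1/2}-t^{-1/2})\doteq\sum_{r=0}^{m}(-t)^{r}.$$
These determine $g$, and we obtain
$$\Delta_{\mathcal{S}_{m}}\doteq(1-t)^{m-1}\Big(\sum_{r=0}^{m}(-t)^{r}\Big)\prod_{j=1}^{m}(u_{j}-1).$$
This is nonzero, so $\mathcal{S}_{m}$ is non-split. The coefficient of $t^{m-1}u_{1}\cdots u_{m}$ on the right has absolute value
$$\sum_{r=0}^{m-1}\binom{m-1}{r}=2^{m-1}=2^{n-2},$$
as required.
\qed

\end{document}
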